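\documentclass[11pt,oneside,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Chat}{\widehat{\mathscr{C}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title{On Centres of $p$-Blocks of Finite Groups of Lie Type\\ in Characteristic $p$}
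\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite simple group of Lie type over a field of good characteristic $p$. We determine the Loewy length of the centre of the principal $p$-block of $S$, in every rank and for every field size. It is $n$ for $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ with $n\geq 3$, it is $2n+1$ for $\mathrm{PSp}_{2n}(q)$, $2n$ for $\Omega_{2n+1}(q)$ and $n$ for $\mathrm{P}\Omega^{\pm}_{2n}(q)$ with $q$ odd, and it is $4$ or $5$ for the exceptional groups. The main step is a $p$-adic bound for the values of all central characters on all conjugacy classes.
\end{abstract}

\section{Introduction}

The centre of a block is preserved by derived equivalences and by perfect isometries \cite{Broue}. For abelian defect groups, Brou\'e's conjecture therefore predicts the centre from the Brauer correspondent. There is no such prediction for non-abelian defect groups, and groups of Lie type in their defining characteristic are the standard examples in which the two centres can differ.

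The centres of these blocks have been studied in relative rank one, by calculation with explicit character tables or by computer. Cliff \cite{Cliff} treated the Suzuki groups. Brough and Schwabrow \cite{BS} showed that the centre of the principal $3$-block of ${}^2G_2(q)$ has Loewy length $3$, against $2$ for the Brauer correspondent. Bouc and Zimmermann \cite{BZ} and Schwabrow \cite{Schw} computed $\mathrm{PSU}_3(q)$ for $q\leq 9$. In arbitrary rank we know only of the bounds that hold for all blocks, such as $d^2p^e$ for a defect group of order $p^d$ and exponent $p^e$ \cite{KOS}. These grow with $q$.

In this paper we find the exact Loewy length for all simple groups of Lie type in good characteristic. This covers the linear and unitary groups for all $p$, the other classical groups and ${}^3D_4(q)$ for odd $p$, the groups $E_8(q)$ for $p>5$, and the remaining exceptional groups for $p>3$. We do not treat bad characteristic, so the Suzuki and Ree groups lie outside our results.

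Throughout, $\bG$ is a simple, simply connected algebraic group in good characteristic $p$, and $F$ is a Frobenius endomorphism for a split or twisted $\mathbb{F}_q$-structure. We put $G=\bG^F$ and $S=G/Z(G)$. Let $k$ be an algebraically closed field of characteristic $p$ and $e_0$ the principal block idempotent of $kS$. The Loewy length $LL(A)$ of an algebra $A$ is the least $m$ with $J(A)^m=0$. Table~\ref{tb:t} attaches numbers $t$ and $\ell=\lfloor t\rfloor+1$ to the root system of $\bG$.

\begin{table}[h]
\centering
\caption{The constants $t$ and $\ell$}\label{tb:t}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
 & A_{n-1}\,(n\geq3) & B_n\,(n\geq 3) & C_n\,(n\geq 1) & D_n\,(n\geq 4) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
t & n-1 & 2n-1 & 2n & n-\frac12 & 3 & 4 & 4 & \frac92 & \frac{29}{6}\\
\ell & n & 2n & 2n+1 & n & 4 & 5 & 5 & 5 & 5
\end{array}
\]
\end{table}

\begin{theorem}\label{th:main}
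Every block $B$ of $kG$ satisfies $LL(Z(B))\leq \ell$. If $S$ is simple, then
\[ LL(Z(kSe_0))=\ell, \]
except that the Loewy length is $2$ when $G=\mathrm{SL}_2(2^f)$.
\end{theorem}

In place of a character table we use the following divisibility theorem. Write $\C(x)$ for the conjugacy class of $x\in G$ and $\Chat(x)$ for its class sum. For $\chi\in\Irr(G)$ let $\omega_\chi(\Chat(x))=|\C(x)|\chi(x)/\chi(1)$, and define $d(\chi)$ by $q^{d(\chi)}=(|G|/\chi(1))_p$.

\begin{theorem}\label{th:padic}
Let $\chi\in\Irr(G)$ and $x\in G$. The following hold in the ring of algebraic integers.
\begin{itemize}
\item[(a)] If the semisimple part of $x$ is not central, then $\omega_\chi(\Chat(x))\equiv 0 \pmod{q^{d(\chi)/t}}$.
\item[(b)] If $x$ is unipotent, then $\omega_\chi(\Chat(x))\equiv |\C(x)| \pmod{q^{d(\chi)/t}}$.
\end{itemize}
\end{theorem}

For $d(\chi)>0$, the classification of the blocks of $G$ \cite{Hum} gives these congruences only modulo a prime above $p$. The proof of Theorem~\ref{th:main} shows that, apart from $\mathrm{SL}_2(2^f)$, there is no simple $S$ for which $t$ can be replaced by a number below $\lfloor t\rfloor$.

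Theorem~\ref{th:padic} is a $p$-adic counterpart of the bounds for $|\chi(x)|$ due to Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST} and to Taylor and Tiep \cite{TT}. Part (a) uses their idea of comparing the dimensions of a unipotent class in a subgroup and in $\bG$. Part (b) needs a different argument. We bound the $p$-adic valuation of the inner product of two intersection cohomology functions by the dimension of a variety of commuting nilpotent pairs (Proposition~\ref{pr:micro}).

One consequence concerns the class algebra constants.

\begin{corol}\label{co:const}
Let $\C_1,\dots,\C_m$ be $m\geq\ell$ conjugacy classes of $G$ of size divisible by $p$, not all semisimple. Then for every $g\in G$ the number of solutions of $x_1\cdots x_m=g$ with $x_i\in\C_i$ is divisible by $p$.
\end{corol}

\section{Preliminary}

Let $R$ be the ring of algebraic numbers that are integral at all primes above $p$. It is stable under complex conjugation, and every positive rational power of $q$ lies in $J(R)$. Values of central characters on class sums are algebraic integers, so it suffices to prove Theorem~\ref{th:padic} in $R$. We fix a ring homomorphism $R\to k$.

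\subsection{Acceptable primes}

Let $\bH$ be a connected reductive group with root datum $(X,\Phi,Y,\Phi^\vee)$ and Lie algebra $\fh$. Following Letellier and Taylor \cite[Definition 6.1]{Taylor}, the prime $p$ is \emph{acceptable} for $\bH$ if
\begin{itemize}
\item[(i)] $X/\mathbb{Z}\Phi'$ and $Y/\mathbb{Z}\Phi'^{\vee}$ have no $p$-torsion for any $\Phi'\subseteq\Phi$;
\item[(ii)] $p$ is very good for each Levi subgroup that carries a unipotently supported cuspidal pair;
\item[(iii)] $\fh$ has a non-degenerate invariant bilinear form.
\end{itemize}
Condition (i) implies that $p$ is good. This in turn implies (ii), because a factor of type $A_{r-1}$ carries a cuspidal pair only if $p\nmid r$. Conditions (i) and (iii) pass to connected centralisers of semisimple elements, so acceptability does too.

Very good primes are acceptable, and all primes are acceptable for $\mathrm{GL}_n$. Thus $p$ is acceptable for $\bG$ unless $\bG=\mathrm{SL}_n$ with $p\mid n$. In that case put
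\[ \bG_1=\{(g,c)\in \mathrm{GL}_n\times\mathbb{G}_m \mid \det g=c^{\,n_{p'}}\}. \]
The projection $\bG_1\to\mathrm{GL}_n$ is a separable isogeny of degree prime to $p$, so $p$ is acceptable for $\bG_1$. The map $(g,z)\mapsto(zg,z^{n_p})$ is a bijective homomorphism $\bG\times\mathbb{G}_m\to\bG_1$. Hence, for the natural extension of $F$, the group $\bG_1^F$ is the direct product of $G$ and a cyclic $p'$-group. Theorem~\ref{th:padic} for $\bG_1^F$ implies it for $G$, and in Section~\ref{se:div} we replace $\bG$ by $\bG_1$ in this case.

For the rest of this section, $\bH$ is defined over $\mathbb{F}_q$ and $p$ is acceptable for $\bH$. We write $H=\bH^F$, and similarly for other groups. Let $N_{\bH}$ be the number of positive roots and $D$ the Alvis--Curtis duality.

\subsection{Generalised Green functions}

We recall some results of Lusztig \cite{L84}, \cite[\S24]{CS}, in the form given in \cite{DLM}. Consider the pairs $\iota=(\cO_\iota,\mathcal{E}_\iota)$ consisting of a unipotent class of $\bH$ and an irreducible equivariant local system on it. Put $d_\iota=\frac12\dim\cO_\iota$, and write $\iota<\kappa$ if $\cO_\iota\subseteq\overline{\cO}_\kappa\setminus\cO_\kappa$.

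The generalised Springer correspondence divides the pairs into series. Each series comes from a cuspidal pair of a Levi subgroup $\bL$. The group $W=N_{\bH}(\bL)/\bL$ is a reflection group on $V=Y(Z^\circ(\bL))\otimes\mathbb{Q}$, and the pairs $\iota$ in the series correspond to the irreducible $W$-modules $E_\iota$. Define $\hat\iota$ by $E_{\hat\iota}=E_\iota\otimes\sgn$, and put
\begin{equation}\label{eq:c}
c_\iota=\tfrac12(\dim\bH-\dim V)-d_\iota\ \geq\ N_{\bH}-d_\iota .
\end{equation}
Equality holds if $\bL$ is a torus.

For $F$-stable $\iota$, let $Y_\iota$ and $X_\iota$ be the characteristic functions of $\mathcal{E}_\iota$ and of its intersection cohomology extension, with Lusztig's normalisation. Then
\[ X_\kappa=\sum_\iota P_{\iota\kappa}(q)\,Y_\iota \]
for integer polynomials $P_{\iota\kappa}$ with $P_{\kappa\kappa}=1$. If $\iota\neq\kappa$ and $P_{\iota\kappa}\ne0$, then $\iota<\kappa$, the two pairs lie in the same series, and $\deg P_{\iota\kappa}<d_\kappa-d_\iota$. Up to roots of unity, the functions $Y_\iota$ on the class of $u$ form the character table of the coset $A(u)F$, where $A(u)$ is the component group of $C_{\bH}(u)$. Since $p$ is good, $A(u)$ is a $p'$-group. Therefore
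\begin{equation}\label{eq:basis}
\text{the $X_\iota$ form an $R$-basis of the unipotently supported class functions $H\to R$.}
\end{equation}

Each $w\in W$ gives an $F$-stable twist $\bL_w$ of $\bL$ and a generalised Green function $Q_w$. With $F$ acting on $V$ and $E_\iota$ by automorphisms of finite order, we have
\begin{equation}\label{eq:X}
\X_\iota:=q^{c_\iota}X_\iota=\frac1{|W|}\sum_{w\in W}\tr(wF,E_\iota)\,Q_w .
\end{equation}
Two generalised Green functions are orthogonal unless they come from the same series and from $F$-conjugate elements of $W$. Moreover $\langle Q_w,Q_w\rangle=|C_W(wF)|/|Z^\circ(\bL_w)^F|$.

\begin{lemma}\label{lm:gram}
If $\iota$ and $\kappa$ lie in different series, then $\langle\X_\iota,\X_\kappa\rangle=0$. Otherwise
\[
\langle\X_\iota,\X_\kappa\rangle=\pm\sum_{i\geq0}q^i\tr\big(F,(E_\iota\otimes E_\kappa^*\otimes\sgn\otimes S^iV)^W\big),
\]
where the series converges at every prime above $p$. The Gram matrix of the $\X_\iota$ is invertible over $R$.
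\end{lemma}
\begin{proof}
By \eqref{eq:X}, the inner product is the average over $W$ of $\tr(wF,E_\iota\otimes E_\kappa^*)/\det_V(q-wF)$. Now substitute
\[ \frac{1}{\det_V(q-wF)}=(-1)^{\dim V}\det{}_V(wF)\sum_{i\ge0}q^i\tr(wF,S^iV). \]
The traces in the resulting formula are algebraic integers. The term with $i=0$ is a root of unity if $\iota=\hat\kappa$, and is zero otherwise. So modulo $qR$ the Gram matrix is monomial with unit entries.
\end{proof}

The next lemma is known for large $q$, where $Q_w$ is obtained by Lusztig induction. We give an argument that works for all $q$.

\begin{lemma}\label{lm:dual}
The function $D\X_\kappa$ is a root of unity times $\X_{\hat\kappa}$.
\end{lemma}
\begin{proof}
Induction of complexes along an $F$-stable parabolic subgroup gives Harish-Chandra induction on characteristic functions. By transitivity of induction \cite[\S\S4,\,8]{CS}, Harish-Chandra induction therefore sends a generalised Green function of a split Levi subgroup to the one with the same cuspidal datum.

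Let $\bM$ be the centraliser of the maximal split subtorus of $Z^\circ(\bL_w)$. Then $Q_w=R_M^H(Q^M_w)$, and no $M$-conjugate of $\bL_w$ lies in a proper split Levi subgroup $\bM'$ of $\bM$. The generalised Green functions of $M'$ span its unipotently supported class functions. The orthogonality relations thus give ${}^*R^M_{M'}(Q_w^M)=0$ for all such $\bM'$.

Hence $DQ_w^M=(-1)^rQ_w^M$, where $r$ is the semisimple $\mathbb{F}_q$-rank of $\bM$. As $D$ commutes with Harish-Chandra induction, $DQ_w=(-1)^rQ_w$. The number $r$ is the difference of the $\mathbb{F}_q$-ranks of $\bH$ and $Z^\circ(\bL_w)$. So $(-1)^r=\pm\sgn(w)$, with a sign independent of $w$, and the lemma follows from \eqref{eq:X}.
\end{proof}

\subsection{Generalised Gelfand--Graev characters}

A cocharacter $\lambda$ of $\bH$ defines weight spaces $\fh(\lambda,i)$ and unipotent groups $\bU(\lambda,i)$, the latter generated by the root subgroups of weight at least $i$. Suppose that $\lambda$ is defined over $\mathbb{F}_q$, and that $-\lambda$ is associated to the nilpotent element $y\in\fh(\lambda,-2)^F$. Pairing with $y$ is a linear form on $\bU(\lambda,2)/\bU(\lambda,3)\cong\fh(\lambda,2)$. Composing it with a fixed non-trivial additive character of $\mathbb{F}_q$ gives a linear character $\varphi_y$ of $U(\lambda,2)$. Then
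\[ q^{-\frac12\dim\fh(\lambda,1)}\Ind_{U(\lambda,2)}^H(\varphi_y) \]
is a character of $H$. These are Kawanaka's generalised Gelfand--Graev characters (GGGCs) of the unipotent class $\cO$ that meets $\bU(\lambda,2)$ densely; see \cite[\S5]{Taylor}. This class has dimension
\begin{equation}\label{eq:dim}
\dim\cO=\sum_{\alpha\in\Phi}\min\{\tfrac12|\langle\alpha,\lambda\rangle|,\,1\}.
\end{equation}

We use three published results, none of which restricts $q$.
\begin{itemize}
\item[(F1)] Let $\bM$ be the connected centraliser of a semisimple element. A cocharacter associated in $\bM$ to a nilpotent element is also associated to it in $\bH$ \cite{FR}.

\item[(F2)] For each $F$-stable $\iota$, the function
\[
\Gamma_\iota=\frac1{|W|}\sum_{w\in W}\sgn(w)\,|Z^\circ(\bL_w)^F|\Big(\sum_\kappa q^{d_\kappa-d_\iota}P_{\iota\kappa}(q^{-1})\tr(wF,E_\kappa)\Big)Q_w
\]
is a linear combination of the GGGCs of $\cO_\iota$, with coefficients that are algebraic integers divided by $|A(u)|$. This is Lusztig's formula \cite[7.5]{L92} in the form of \cite[\S6]{DLM}. It is proved for acceptable $p$ in \cite[\S11]{Taylor}.

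\item[(F3)] Let $\chi\in\Irr(H)$ have unipotent support of dimension $2d$. Then $\chi(1)_p=q^{N_{\bH}-d}$, and $D\chi$ is orthogonal to the GGGCs of all classes of dimension greater than $2d$. See \cite[\S11]{L92}, \cite{GM} and \cite[\S14]{Taylor}.
\end{itemize}

By (F2), the orthogonality relations and Lemma~\ref{lm:dual},
\begin{equation}\label{eq:tri}
\langle\Gamma_\iota,D\X_\kappa\rangle=(\text{a root of unity})\cdot q^{d_\kappa-d_\iota}P_{\iota\kappa}(q^{-1}).
\end{equation}
This number lies in $R$. It is a unit if $\iota=\kappa$, and it is zero unless $\iota=\kappa$ or $\iota<\kappa$. The following consequence contains a $p$-local form of a conjecture of Kawanaka; compare \cite{GH}.

\begin{propn}\label{pr:lattice}
Let $f$ be an $R$-linear combination of characters of $H$. Then $f=\sum_\iota b_\iota\X_\iota$ on unipotent elements, with $b_\iota\in R$. Let $\mathcal{Y}$ be a closed union of unipotent classes. If $Df$ is orthogonal to the GGGCs of all classes outside $\mathcal{Y}$, then $b_\iota=0$ whenever $\cO_\iota\not\subseteq\mathcal{Y}$.
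\end{propn}
\begin{proof}
Duality preserves virtual characters and commutes with restriction to the unipotent elements. Therefore
\[ \sum_\kappa b_\kappa\langle D\X_\kappa,\Gamma_\iota\rangle=\langle Df,\Gamma_\iota\rangle\in R \]
for all $\iota$. By \eqref{eq:tri} this system is triangular over $R$ with unit diagonal, so all $b_\kappa$ lie in $R$. If $\iota$ is maximal with $b_\iota\neq0$, the same equation gives $\langle Df,\Gamma_\iota\rangle\neq0$, and so $\cO_\iota\subseteq\mathcal{Y}$. Since $\mathcal{Y}$ is closed, the second claim follows.
\end{proof}

\section{The central characters of $G$}\label{se:div}

This section proves Theorem~\ref{th:padic}. We may assume that $p$ is acceptable for $\bG$. Its root system $\Phi$ is irreducible, and centralisers of semisimple elements are connected. Put $N=N_{\bG}$.

\subsection{Dimensions of unipotent classes}

The constant $t$ enters the proof only through Lemmas~\ref{lm:ss} and~\ref{lm:nil}. Both rest on the following count, which is also valid over $\mathbb{C}$.

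\begin{lemma}\label{lm:count}
Let $\bM$ be the centraliser of a non-central semisimple element, with root system $\Psi$. For $\alpha\in\Psi$, let $n(\alpha)$ be the number of unordered pairs of roots outside $\Psi$ with sum $\alpha$. Then $n(\alpha)\geq1$. Put
\[ \rho=\max_{\beta\in\Phi\setminus\Psi}\ \sum_{\alpha\in\Psi,\ \alpha-\beta\in\Phi}\frac1{n(\alpha)} . \]
Then $\dim u^{\bM}\leq\big(1-\frac1{1+\rho}\big)\dim u^{\bG}$ for all unipotent $u\in\bM$.
\end{lemma}
\begin{proof}
In the complex simple Lie algebra of type $\Phi$, let $\mathfrak{v}$ be the sum of the root spaces outside $\Psi$. Then $\mathfrak{v}+[\mathfrak{v},\mathfrak{v}]$ is a non-zero ideal, which gives $n(\alpha)\geq1$.

Let $\lambda$ be a cocharacter attached to the class $u^{\bM}$, and put $\nu(\alpha)=\min\{\frac12|\langle\alpha,\lambda\rangle|,1\}$. By (F1) and \eqref{eq:dim}, the sums of $\nu$ over $\Psi$ and over $\Phi$ are $\dim u^{\bM}$ and $\dim u^{\bG}$. Since $\nu(\beta+\beta')\leq\nu(\beta)+\nu(\beta')$, we have
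\[ \nu(\alpha)\leq\frac1{n(\alpha)}\sum_{\beta\notin\Psi,\ \alpha-\beta\in\Phi}\nu(\beta)\qquad(\alpha\in\Psi). \]
Summing over $\alpha$ gives $\dim u^{\bM}\leq\rho\,(\dim u^{\bG}-\dim u^{\bM})$.
\end{proof}

\begin{lemma}\label{lm:ss}
Let $\bM$ be the centraliser of a non-central semisimple element, and let $1\neq u\in\bM$ be unipotent. Then $\dim u^{\bM}\leq(1-\frac1t)\dim u^{\bG}$. In types $G_2$ and $F_4$, equality is possible only if $u$ is a long root element.
\end{lemma}
\begin{proof}
The number of terms in a sum defining $\rho$ is at most the number of unordered pairs of roots with sum $\beta$. In types $B_n$ and $C_n$ this is at most $2n-2$, so $1+\rho\leq 2n-1\leq t$.

Suppose that $\Phi$ is simply laced with Coxeter number $h$. Every root is then the sum of exactly $h-2$ unordered pairs of roots. Hence $n(\alpha)=h-h'$, where $h'$ is the Coxeter number of the component of $\Psi$ containing $\alpha$. In types $A_{n-1},D_n,E_6,E_7,E_8$ we have $h-h'\geq1,2,4,6,12$ respectively. So $1+\rho$ is at most $n-1$, $n-1$, $\frac72$, $\frac{11}3$, $\frac{10}3$ respectively, and Lemma~\ref{lm:count} applies.

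For the two remaining types we use the fusion of unipotent classes \cite{Lawther}, and we may enlarge $\bM$ to a maximal subsystem subgroup. For $A_1\tilde A_1<G_2$, and for $A_1C_3$ and $A_2\tilde A_2$ in $F_4$, all ratios $\dim u^{\bM}/\dim u^{\bG}$ are below $\frac12$. For $A_2<G_2$ they are $\frac46$ and $\frac6{10}$. For $B_4<F_4$ they are
\[
\tfrac{12}{16},\ \tfrac{14}{22},\ \tfrac{16}{22},\ \tfrac{20}{28},\ \tfrac{22}{30},\ \tfrac{24}{34},\ \tfrac{24}{36},\ \tfrac{26}{36},\ \tfrac{26}{38},\ \tfrac{28}{40},\ \tfrac{30}{42},\ \tfrac{32}{46}.
\]
In both lists the first entry belongs to the long root elements.
\end{proof}

Let $\bG_{\mathbb{C}}$ be the complex group with the same root datum as $\bG$. Write $\fg$ for its Lie algebra and $\fg_x$ for the centraliser of $x\in\fg$.

\begin{lemma}\label{lm:nil}
Let $0\neq x\in\fg$ be nilpotent and let $\cO\subset\fg$ be a nilpotent orbit. Then
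\[ \dim(\overline{\cO}\cap\fg_x)\leq(1-\tfrac1t)\dim\cO. \]
\end{lemma}
\begin{proof}
The varieties $\overline\cO\cap\fg_x$ are cones, so their dimension is upper semicontinuous in $x$. The closure of the orbit of $x$ contains a highest root vector, so we may take $x$ to be one. Then $\fg_x$ lies in a parabolic subalgebra $\mathfrak{l}\oplus\mathfrak{u}$, where the root system $\Psi$ of $\mathfrak{l}$ consists of the roots orthogonal to the highest root. We claim that every nilpotent orbit $\cO_0$ of $\mathfrak{l}$ satisfies
\begin{equation}\label{eq:heis}
\dim\cO_0\leq(1-\tfrac2t)\dim(\bG_{\mathbb{C}}\cdot\cO_0).
\end{equation}

For the classical types, counting roots in the usual coordinates gives the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
\Phi&\Psi&\multicolumn{1}{c|}{n(\alpha)}&\rho\\ \hline
A_{n-1}&A_{n-3}&2&\frac{n-3}2\\
B_n&A_1B_{n-2}&2n-3\text{ on }A_1,\ 4\text{ on }B_{n-2}&\frac{n-2}2+\frac1{2n-3}\\
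C_n&C_{n-1}&1\text{ for long roots, }2\text{ for short roots}&n-1\\
D_n&A_1D_{n-2}&2n-4\text{ on }A_1,\ 4\text{ on }D_{n-2}&\frac{n-3}2+\frac1{2n-4}
\end{array}
\]
In each row $1+\rho\leq t/2$, so \eqref{eq:heis} follows from Lemma~\ref{lm:count}.

For $G_2,F_4,E_6,E_7,E_8$ the system $\Psi$ has type $\tilde A_1,C_3,A_5,D_6,E_7$. As $\mathfrak{l}$ is a Levi subalgebra, the two orbits in \eqref{eq:heis} have the same Bala--Carter label. By \cite[\S13.1]{Carter}, the largest ratio of their dimensions is
\[ \tfrac28\ (\tilde A_1),\qquad \tfrac{14}{30}\ (\tilde A_2),\qquad \tfrac{16}{32}\ (2A_1),\qquad \tfrac{30}{54}\ ((3A_1)''),\qquad \tfrac{34}{58}\ (A_1) \]
respectively, with an orbit attaining it shown in brackets. This proves \eqref{eq:heis}.

Now let $\cO'\subseteq\overline\cO$ be an orbit that meets $\cO_0+\mathfrak{u}$. Then $\cO_0\subseteq\overline{\cO'}$. By \cite[Proposition 1.2]{L84} and \eqref{eq:heis},
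\[ \dim\big(\cO'\cap(\cO_0+\mathfrak{u})\big)\leq\tfrac12(\dim\cO'+\dim\cO_0)\leq(1-\tfrac1t)\dim\cO'. \]
Finitely many such intersections cover $\overline\cO\cap\fg_x$.
\end{proof}

\subsection{Character values with a given semisimple part}

For large $p$ and $q$, the vanishing statement in the next proposition is due to Lusztig \cite[\S11]{L92}. The trace argument is modelled on the computation of Kawanaka characters in \cite{BDT}.

\begin{propn}\label{pr:values}
Let $\chi\in\Irr(G)$, let $s\in G$ be semisimple, and put $\bM=C_{\bG}(s)$. There are $b_\iota\in R$ such that
\[ \chi(su)=\sum_\iota b_\iota\X_\iota(u)\qquad\text{for all unipotent }u\in M, \]
where $\iota$ runs over the $F$-stable pairs of $\bM$ for which $\cO_\iota$ lies in a $\bG$-class of dimension at most $2d(\chi)$.
\end{propn}
\begin{proof}
As $s$ is central in $M$, the function $f(m)=\chi(sm)$ is an $R$-linear combination of characters of $M$. Let $\chi^*=\pm D\chi\in\Irr(G)$. By \cite[Corollary 8.16]{DM}, we have $(Df)(u)=\pm\chi^*(su)$ for unipotent $u\in M$, with a constant sign.

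The unipotent elements $u\in\bM$ with $\dim u^{\bG}\leq2d(\chi)$ form a closed set $\mathcal{Y}$. Let $\Gamma$ be a GGGC of a class of $\bM$ outside $\mathcal{Y}$, defined by $(\lambda,y)$. By (F1), the pair $(\lambda,y)$ also defines a GGGC of $G$, whose class has dimension greater than $2d(\chi)$. Let $U=U(\lambda,2)\leq G$ and $\varphi=\varphi_y$ be the data for the latter. Then $s$ normalises $U$ and fixes $\varphi$, and $\Gamma$ is a multiple of the character of $M$ induced from $\varphi|_{C_U(s)}$.

Let $E$ be the $\varphi$-eigenspace of $U$ in a module affording $\chi^*$. The character $\varphi$ extends to $\langle s\rangle U$ with value $1$ at $s$. By coprime action, the coset $sU$ is the disjoint union of the $|U:C_U(s)|$ conjugates of $sC_U(s)$ under $U$. Therefore
\begin{equation}\label{eq:trace}
\tr(s,E)=\frac1{|U|}\sum_{v\in U}\chi^*(sv)\overline{\varphi(v)}
=\frac1{|C_U(s)|}\sum_{v\in C_U(s)}\chi^*(sv)\overline{\varphi(v)}.
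\end{equation}
The right-hand side is a non-zero multiple of $\langle Df,\Gamma\rangle$, and $E=0$ by (F3). Hence Proposition~\ref{pr:lattice} applies to $f$ and $\mathcal{Y}$.
\end{proof}

\subsection{Commuting nilpotent pairs}

\begin{propn}\label{pr:micro}
Let $\iota$ and $\kappa$ be $F$-stable pairs of $\bG$ with $\cO_\iota\neq\{1\}$. Then
\[ \langle X_\iota,\X_\kappa\rangle\in q^{-(1-1/t)d_\kappa}R. \]
\end{propn}
\begin{proof}
By Lemma~\ref{lm:gram} we may assume that $\iota$ and $\kappa$ lie in the same series, and it suffices to prove
\begin{equation}\label{eq:goal}
\Hom_W(E_{\hat\kappa},E_\iota\otimes S^iV)\neq0\quad\Longrightarrow\quad i\geq c_\iota-(1-\tfrac1t)d_\kappa .
\end{equation}
This statement involves only the generalised Springer correspondence and the dimensions of the classes. Since $p$ is good and $X/\mathbb{Z}\Phi$ has no $p$-torsion, these data are the same for $\bG$ and $\bG_{\mathbb{C}}$, by their explicit determination in \cite{L84,LS,Spal,L19}. So we may work over $\mathbb{C}$.

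Let $\IC_\iota$ be the simple perverse sheaf on the nilpotent cone of $\fg$ attached to $\iota$. Identify $\fg$ with its dual, and let $K$ be the Fourier transform of $\IC_\kappa$, an equivariant perverse sheaf on $\fg$. We use two standard facts. First, the restriction of $K$ to the nilpotent cone is $\IC_{\hat\kappa}[\dim V]$; see \cite[\S5]{L92} and \cite{EM}. Second, in the equivariant derived category,
\[ \Ext^{2i}_{\bG_{\mathbb{C}}}(\IC_{\hat\kappa},\IC_\iota)\cong\Hom_W(E_{\hat\kappa},E_\iota\otimes S^iV); \]
see \cite{L95,RR}. By adjunction, the hypothesis of \eqref{eq:goal} therefore gives
\begin{equation}\label{eq:ext}
\Ext^{2i+\dim V}_{\bG_{\mathbb{C}}}(K,\IC_\iota)\neq0 .
\end{equation}

The singular support of $\IC_\iota$ in $T^*\fg=\fg\times\fg$ lies in the union of the conormal bundles of the orbits in $\overline\cO_\iota$. The singular support of $K$ lies in $\fg\times\overline\cO_\kappa$, by \cite[Theorem 5.5.5]{KS}. Their intersection is thus contained in
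\[ \mathcal{Z}=\{(x,y)\in\overline\cO_\iota\times\overline\cO_\kappa\mid[x,y]=0\}. \]
The complex $\mu hom(K,\IC_\iota)$ on $T^*\fg$ is supported on this intersection, its hypercohomology is $\Ext^*(K,\IC_\iota)$, and its shift by $\dim\fg$ is perverse \cite[Proposition 4.4.2, Corollaries 5.4.10 and 10.3.20]{KS}. A perverse sheaf supported on $\mathcal{Z}$ has no cohomology sheaves in degrees below $-\dim\mathcal{Z}$. Hence $\Ext^j(K,\IC_\iota)=0$ for $j<\dim\fg-\dim\mathcal{Z}$. The spectral sequence
\[ H^a(B\bG_{\mathbb{C}})\otimes\Ext^b(K,\IC_\iota)\Longrightarrow\Ext_{\bG_{\mathbb{C}}}^{a+b}(K,\IC_\iota) \]
gives the same vanishing equivariantly. So \eqref{eq:ext} and \eqref{eq:c} yield
\begin{equation}\label{eq:i}
i\geq\tfrac12(\dim\fg-\dim V-\dim\mathcal{Z})=c_\iota+d_\iota-\tfrac12\dim\mathcal{Z}.
\end{equation}

It remains to bound $\dim\mathcal{Z}$. Put $\delta=2d_\iota+2(1-\frac1t)d_\kappa$. By Lemma~\ref{lm:nil}, the part of $\mathcal{Z}$ with $x\neq0$ has dimension at most $\delta$. The part with $x=0$ has dimension $2d_\kappa$. For $x\in\cO_\iota$, the subspace $\fg_x$ has codimension $2d_\iota$ and meets the cone $\overline\cO_\kappa$, so
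\[ 2d_\kappa-2d_\iota\leq\dim(\overline\cO_\kappa\cap\fg_x)\leq2(1-\tfrac1t)d_\kappa . \]
Thus $2d_\kappa\leq\delta$ as well. Hence $\dim\mathcal{Z}\leq\delta$, and \eqref{eq:i} gives \eqref{eq:goal}.
\end{proof}

\subsection{The proof of Theorem~\ref{th:padic}}

Put $d=d(\chi)$, so that $\chi(1)_p=q^{N-d}$.

(a) Let $x=su$ be the Jordan decomposition and $\bM=C_{\bG}(s)$. Define
\[ d'=\max\{\tfrac12\dim v^{\bM}\mid v\in\bM\text{ unipotent},\ \dim v^{\bG}\leq2d\}. \]
Proposition~\ref{pr:values} and \eqref{eq:c} give $\chi(x)\in q^{N_{\bM}-d'}R$. Since $C_G(x)\leq M$, the class size $|\C(x)|$ is divisible by $q^{N-N_{\bM}}$. Therefore
\begin{equation}\label{eq:fine}
\omega_\chi(\Chat(x))\in q^{d-d'}R,
\end{equation}
and $d-d'\geq d/t$ by Lemma~\ref{lm:ss}.

(b) We identify class functions with central elements of the group algebra. By \eqref{eq:basis},
\[ \Chat(x)=m\cdot1+a,\qquad\text{where}\quad a=\sum_{\cO_\iota\neq\{1\}}m_\iota X_\iota \quad\text{and}\quad m,m_\iota\in R. \]
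Apply Proposition~\ref{pr:values} to $\overline\chi$ with $s=1$. On unipotent elements, $\overline\chi$ is an $R$-linear combination of the $\X_\kappa$ with $d_\kappa\leq d$. Proposition~\ref{pr:micro} now gives
\[ \omega_\chi(a)=\frac{|G|}{\chi(1)}\langle a,\overline\chi\rangle\in q^{d}\,q^{-(1-1/t)d}R=q^{d/t}R. \]
For the trivial character this reads $\omega_1(a)\in q^{N/t}R\subseteq q^{d/t}R$. Hence
\[ \omega_\chi(\Chat(x))-|\C(x)|=\omega_\chi(a)-\omega_1(a)\in q^{d/t}R. \]
This proves Theorem~\ref{th:padic}. \qed

\section{The principal $p$-block}

From now on $\bG$ is again simple and simply connected. The Steinberg character $\St$ is the only character of $G$ with $d(\chi)=0$. If $S$ is simple, the block idempotents of $kS$ are $e_0$ and $e_{\St}$ \cite{Hum}.

Let $\mathfrak{D}$ be the set consisting of the class sums $\Chat(x)$, where $x$ has non-central semisimple part, and the elements $z(\Chat(u)-|\C(u)|)$, where $z\in Z(G)$ and $u\neq1$ is unipotent. Then $Z(G)\cup\mathfrak{D}$ is a basis of $Z(\mathbb{Z}G)$.

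\subsection{Products of class sums}

\begin{propn}\label{pr:upper}
In $kG$, any product of $m\geq\ell$ elements of $\mathfrak{D}$ is a scalar multiple of $e_{\St}$. Consequently $LL(Z(B))\leq\ell$ for every block $B$ of $kG$.
\end{propn}
\begin{proof}
For $a_1,\dots,a_m\in\mathfrak{D}$, the coefficient of $g^{-1}$ in $a_1\cdots a_m$ is
\begin{equation}\label{eq:burnside}
\sum_{\chi\in\Irr(G)}\frac{\chi(1)}{|G|}\,\omega_\chi(a_1)\cdots\omega_\chi(a_m)\,\chi(g).
\end{equation}
By Theorem~\ref{th:padic}, the term for $\chi$ lies in $q^{(m/t-1)d(\chi)}R$. Since $m>t$, only the term for $\St$ survives in $k$.

Let $e\neq e_{\St}$ be a block idempotent. The group $Z(G)$ has order prime to $p$, so it acts on $kGe$ by scalars. Hence $Z(kGe)$ is spanned by $e$ and the nilpotent elements $ae$ with $a\in\mathfrak{D}$. The latter therefore span the radical, whose $\ell$-th power is zero.
\end{proof}

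\begin{proof}[Proof of Corollary~\ref{co:const}]
Each of the $m$ class sums is congruent modulo $p$ to an element of $\mathfrak{D}$, so their product in $kG$ is a multiple of $e_{\St}$. The scalar is zero, because $\St$ vanishes on elements that are not semisimple.
\end{proof}

For the lower bound we assume that $S$ is simple and that $G\neq\mathrm{SL}_2(2^f)$. Put $J=J(Z(kSe_0))$. We must show that $J^{\ell-1}\neq0$.

\begin{lemma}\label{lm:cover}
Suppose that $J^m=0$, and let $a_1,\dots,a_m\in\mathfrak{D}$ with each $\omega_{\St}(a_i)$ prime to $p$. For every regular semisimple $g\in G$, some element of $gZ(G)$ is a product $x_1\cdots x_m$ with $x_i$ in the support of $a_i$.
\end{lemma}
\begin{proof}
The image of $a_1\cdots a_m$ in $kS$ is a non-zero multiple of $e_{\St}$. Its coefficient at $gZ(G)$ is non-zero, because $\St(g)=\pm1$.
\end{proof}

There are two supplies of such elements $a_i$. If $x$ is semisimple and non-central, then $\omega_{\St}(\Chat(x))=\pm|\C(x)|_{p'}$. If $u$ is a non-trivial element of the highest root subgroup, then it is central in a Sylow $p$-subgroup, so $\omega_{\St}(\Chat(u)-|\C(u)|)=-|\C(u)|$ is prime to $p$.

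We also need some regular elements. Suppose that $G$ has a maximal torus of order $\Phi_e(q)$, where $\Phi_e$ is the $e$-th cyclotomic polynomial. A \emph{$\Phi_e$-element} is an element of this torus whose order is a primitive prime divisor of $q^e-1$. In the cases used below, $q$ is odd and $e\geq3$, so such elements exist by Zsigmondy's theorem. They are regular: the centraliser is a Levi subgroup whose connected centre contains a $\Phi_e$-torus, and so has full rank.

\subsection{The classical groups and ${}^3D_4(q)$}

\begin{lemma}\label{lm:ABD}
In types $A_{n-1}$ $(n\geq3)$, $B_n$ and $D_n$ we have $J^{\ell-1}\neq0$.
\end{lemma}
\begin{proof}
In each case we contradict Lemma~\ref{lm:cover} with $m=\ell-1$, using the natural module.

\emph{Type $A_{n-1}$.} Let $\varepsilon=1$ for $\mathrm{SL}_n(q)$ and $\varepsilon=-1$ for $\mathrm{SU}_n(q)$. A product of at most $n-1$ transvections has eigenvalue $1$. Let $g$ generate a cyclic maximal torus of order $(q^n-\varepsilon^n)/(q-\varepsilon)$. As $G\neq\mathrm{SU}_3(2)$, this order exceeds $|(\varepsilon q)^j-1|$ for each proper divisor $j$ of $n$. The eigenvalues of $g$ thus form a single orbit of length $n$ under $\xi\mapsto\xi^{\varepsilon q}$. So $g$ is regular, and no element of $gZ(G)$ has eigenvalue $1$.

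\emph{Type $B_n$.} Choose $x\in G$ acting as the negative of a reflection of suitable spinor norm. A product of $2n-1$ conjugates of $x$ acts as $-1$ on a subspace of dimension at least $2$. An element $g$ whose order is a primitive prime divisor of $q^{2n}-1$ has distinct eigenvalues, none equal to $-1$. It is regular, and $Z(G)$ acts trivially.

\emph{Type $D_n$.} A long root element fixes a subspace of codimension $2$, so a product of at most $n-1$ of them has eigenvalue $1$. The centre acts by $\pm1$. It therefore suffices to find a regular semisimple $g$ with no eigenvalue $\pm1$.

For ${}^2D_n(q)$, take $g$ whose order is a primitive prime divisor of $q^{2n}-1$. For split $D_n(q)$, take a preimage of the square of a Singer cycle of $\mathrm{GL}_n(q)\leq\mathrm{SO}^+_{2n}(q)$; its eigenvalues are distinct because $(q^n-1)/2>q^{n-1}+1$. In both cases the $2n$ eigenvalues are distinct, which excludes $\pm1$.

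For ${}^3D_4(q)$, take a $\Phi_{12}$-element. Its eigenvalues other than $1$ fall into orbits of length $4$ under $\xi\mapsto\xi^{q^3}$. The multiplicity of $1$ is thus divisible by $4$. It is at most $2$ by regularity, so it is zero.
\end{proof}

\begin{lemma}\label{lm:C}
If $G=\mathrm{Sp}_{2n}(q)$ with $q$ odd, then $J^{2n}\neq0$.
\end{lemma}
\begin{proof}
The transvections $v\mapsto v+c(v,w)w$ form two classes $\C_+$ and $\C_-$, according as $c$ is a square or not. Let $g$ be a product of $2n$ transvections with parameters $(c_i,w_i)$. Expanding the product writes $g-1$ as the composite of three maps: $v\mapsto((v,w_i))_i$, a triangular matrix with diagonal $(c_i)$, and $(\xi_i)\mapsto\sum\xi_iw_i$. Thus
\[ \det(1-g)=c_1\cdots c_{2n}\det\big((w_i,w_j)\big). \]
The last determinant is a square, since the matrix is alternating.

Suppose that $J^{2n}=0$, and let $g$ be regular semisimple. Neither $g$ nor $-g$ has eigenvalue $1$, so neither is a product of fewer than $2n$ transvections. By Lemma~\ref{lm:cover}, one of $\pm g$ lies in $\C_+^{2n}$, and one of them lies in $\C_+^{2n-1}\C_-$. Hence $\det(1-g)\det(1+g)$ is a non-square for every regular semisimple $g$.

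Now let $\varepsilon=\pm1$ and let $\xi$ have order $q^n-\varepsilon$. Choose $g\in G$ with eigenvalues $\xi^{\pm q^i}$ for $0\leq i<n$. These are distinct, as $(n,q)\neq(1,3)$. We have
\[ \det(1-g)\det(1+g)=(-1)^n\Delta^2,\qquad\text{where}\quad\Delta=\prod_{i=0}^{n-1}\big(\xi^{q^i}-\xi^{-q^i}\big). \]
Since $\Delta^q=\varepsilon\Delta$, the two choices of $\varepsilon$ give different square classes. This is a contradiction.
\end{proof}

\subsection{The remaining exceptional groups}

\begin{lemma}\label{lm:E}
In types $E_6$, $E_7$ and $E_8$ we have $J^4\neq0$.
\end{lemma}
\begin{proof}
Consider the modules of dimension $27$, $56$ and $248$. The fixed space of a long root element has codimension $6$, $12$ and $58$ respectively. If $J^4=0$, then by Lemma~\ref{lm:cover} every regular semisimple $g$ has a central multiple whose fixed space has dimension at least $3$, $8$ and $16$ respectively. For $E_8$ this is false, since the fixed space has dimension $8$.

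In the other two modules, weights that agree on $g$ do not differ by a root. For $E_7$ the weights have squared length $\frac32$, and two such weights have inner product at most $-\frac12$. Their sum has non-negative squared length, so there are at most $4$ of them. This settles $E_7$.

For $E_6$ the corresponding numbers are $\frac43$ and $-\frac23$, so the eigenspaces of $g$ have dimension at most $3$. Let $g$ be a $\Phi_9$-element of $E_6(q)$ or a $\Phi_{18}$-element of ${}^2E_6(q)$. Its eigenvalues other than $1$ fall into orbits of length $9$ under $\xi\mapsto\xi^{q}$ or $\xi\mapsto\xi^{-q}$ respectively. So the multiplicity of $1$ is divisible by $9$, and is therefore zero. As the order of $g$ is prime to $3$, no central multiple of $g$ has eigenvalue $1$.
\end{proof}

For $G_2$ and $F_4$ we show instead that a single character attains the bound in Theorem~\ref{th:padic}(a).

\begin{lemma}\label{lm:GF}
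In types $G_2$ and $F_4$ we have $J^t\neq0$.
\end{lemma}
\begin{proof}
Here $G=S$ and $p\geq5$. Let $q\equiv\varepsilon\pmod3$ with $\varepsilon=\pm1$. Choose $s\in G$ with centraliser $\bM$ as in the table below, where $2d_0$ and $2d_1$ are the dimensions of the classes of long root elements in $\bG$ and in $\bM$. Note that $d_0-d_1=d_0/t$.
\[
\begin{array}{c|cccccc}
 & o(s) & \bM & d_0 & d_1 & \chi^*(1) & |T|\\ \hline
G_2 & 3 & A_2 & 3 & 2 & q^3+\varepsilon & q^2+\varepsilon q+1\\
F_4 & 2 & B_4 & 8 & 6 & q^8+q^4+1 & q^4+1
\end{array}
\]

By (F3), every $\psi\in\Irr(G)$ other than $\St$ has $d(\psi)\geq d_0$. By Jordan decomposition and the degrees of the unipotent characters \cite[\S13.9]{Carter}, exactly one character $\chi$ has $d(\chi)=d_0$. It corresponds to the Steinberg character of $C_{G^*}(s^*)$, where $s^*$ is an element of the dual group with the same order and centraliser type as $s$. The degree of its dual $\chi^*$ is given in the table. For $d(\psi)>d_0$, the last part of Lemma~\ref{lm:ss} and \eqref{eq:fine} give
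\begin{equation}\label{eq:others}
\frac{\psi(1)}{|G|}\,\omega_\psi(\Chat(s))^t\in J(R).
\end{equation}

\medskip\noindent
\textbf{Claim 1.} The number $\omega_\chi(\Chat(s))$ is $q^{d_0-d_1}$ times a unit of $R$.

The only classes of $\bM$ allowed in Proposition~\ref{pr:values} are $\{1\}$ and the class of long root elements. Both have trivial component group. Denoting the two pairs by $0$ and $1$, we get $\chi(su)=b_0\X_0(u)+b_1\X_1(u)$ with $b_0,b_1\in R$.

Let $\lambda$ be a long coroot of $\bM$ defined over $\mathbb{F}_q$, and put $U_i=U(\lambda,i)\leq G$. Then $U_1$ is a Heisenberg group of order $q^{2d_0-1}$ with centre $U_2$ of order $q$, and $|C_{U_1/U_2}(s)|=q^{2d_1-2}$. Let $E$ be the eigenspace of a non-trivial character of $U_2$ in a module affording $\chi^*$.

A maximal torus permutes the $q-1$ non-trivial characters of $U_2$ transitively, and $\chi^*$ is faithful. Hence $0<(q-1)\dim E\leq\chi^*(1)<2(q-1)q^{d_0-1}$. Every irreducible constituent of the $U_1$-module $E$ has dimension $q^{d_0-1}$, so $E$ is irreducible. A transversal for $U_2$ in $U_1$ therefore maps to a basis of $\mathrm{End}(E)$. Computing the trace of $s$ in this basis gives $|\tr(s,E)|^2=q^{2d_1-2}$.

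By \eqref{eq:tri} and \eqref{eq:trace}, the coefficient $b_1$ is a root of unity times $q^{1-d_1}\tr(s,E)$. So $b_1\overline{b_1}=1$, and $b_1$ is a unit. Also $X_1(1)$ is a unit, since $P_{01}$ has constant term $\pm1$ for the trivial local system. It follows that
\[ \chi(s)=b_0\,q^{N_{\bM}}X_0(1)+b_1\,q^{N_{\bM}-d_1}X_1(1) \]
is $q^{N_{\bM}-d_1}$ times a unit. Multiplying by $|G:M|/\chi(1)$ proves the claim.

\medskip\noindent
\textbf{Claim 2.} There is $g\in G$ for which $\chi(g)$ is a unit of $R$.

Let $T$ be a cyclic maximal torus of the order $\Phi_e(q)$ shown in the table, and let $g\in T$ be a $\Phi_e$-element. By \cite[7.6]{DL},
\[ \chi(g)=\sum_{\theta\in\Irr(T)}\langle\chi,R_T^G(\theta)\rangle\,\theta(g). \]
The dual torus is conjugate to a maximal torus of $C_{G^*}(s^*)$. So the characters $\theta$ that contribute are exactly those of order $o(s)$. They all have the same multiplicity $\pm1$, and they are trivial on $g$. Thus $\chi(g)=\pm2$ for $G_2$ and $\chi(g)=\pm1$ for $F_4$.

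\medskip
Now apply \eqref{eq:burnside} to $\Chat(s)^t$, omitting the term for $\St$. By \eqref{eq:others} and the two claims, the coefficient of $g^{-1}$ in $\Chat(s)^te_0$ is non-zero in $k$. Since $\Chat(s)e_0\in J$, the lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{th:main}}

The upper bound is Proposition~\ref{pr:upper}. If $S$ is simple and $G\neq\mathrm{SL}_2(2^f)$, then Lemmas~\ref{lm:ABD}, \ref{lm:C}, \ref{lm:E} and~\ref{lm:GF} give $J^{\ell-1}\neq0$. Hence $LL(Z(kSe_0))=\ell$.

Finally, let $G=\mathrm{SL}_2(q)$ with $q=2^f\geq4$. All characters other than $\St$ have odd degree, and all non-trivial semisimple classes have size divisible by $q$. On the class of involutions, the central characters of the principal block take the values $q^2-1$, $q-1$ and $-q-1$. Thus Theorem~\ref{th:padic} holds with $t=1$, and the proof of Proposition~\ref{pr:upper} gives $J^2=0$. As $J\neq0$, the Loewy length is $2$. \qed

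\end{document}
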